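\documentclass[aps,pra,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\rpc}{\mathrm{RPC}}
\newcommand{\rac}{\mathrm{RAC}}
\newcommand{\ruc}{\mathrm{RUC}}

\begin{document}

\title{Operator Fronts and Entanglement Growth in Random Permutation Circuits\\ at Finite Local Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random permutation circuits are a minimal model of reversible classical dynamics, and they offer a way to ask which features of many-body scrambling require quantum mechanics. In the brickwork geometry, their out-of-time-order correlators (OTOCs) have been computed exactly only when one operator is diagonal, and their entanglement growth only at large local dimension $q$. Here we determine the long-time behaviour of both quantities for every $q\geq3$. For two arbitrary one-site operators we prove the conjectured butterfly velocity and plateau of the averaged OTOC, and we disprove the conjectured error-function front. The off-diagonal components instead produce the distribution of the largest eigenvalue of a $2\times2$ Gaussian unitary matrix. After a quench from a random product state, we show that the averaged purity after $T$ layers is of order $T^{-3/2}[4q/(q+1)^2]^T$. If the initial state is sufficiently localised in the computational basis, the decay rate changes to the growth rate of the classical mutual information. Finally, we show that the full annealed entanglement line tension turns into that of random unitary circuits under $q\mapsto q^2$.
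\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about generic quantum dynamics comes from random unitary circuits (RUCs)~\cite{nahum2017,fisher2023}. In one dimension they give two simple pictures. The edge of a spreading operator performs a biased random walk, so that out-of-time-order correlators (OTOCs) have an error-function front~\cite{nahum2018,keyserlingk2018}. Entanglement is the free energy of a membrane, and is characterised by a line tension~\cite{jonay2018,zhou2019}.

One may ask how much of this survives when the gates only permute basis states. Circuits of such gates, possibly dressed with phases, are called automaton circuits, and numerical work has found them to behave much like generic quantum systems~\cite{iaconis2019,iaconis2021}. Bertini, Klobas, Kos and Malz made the comparison analytic by introducing random permutation circuits (RPCs)~\cite{bkkm}. They computed the averaged OTOC when one of the two operators is diagonal, and found that it reproduces the RUC result if the local dimension $q$ is replaced by $q^2$. For two general operators they conjectured the same profile with a different prefactor. They also obtained the averaged purity at leading order in $1/q$. There the matching with RUCs required a different replacement, $q\mapsto2q$.

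The obstacle to going further is that four copies of an averaged permutation gate have fifteen invariant states, compared with two for a unitary gate. Later work has treated local operator entanglement, analytically at large $q$ and numerically at small $q$~\cite{bkkm2}. It has also given bounds on entanglement, as well as exact results for global permutations and all-to-all circuits~\cite{szasz2025}. To our knowledge, the general OTOC and the purity decay rate of the brickwork RPC have remained open at every finite $q\geq3$.

Here we solve both problems. The OTOC has the conjectured velocity and plateau, but its front is not an error function. Two off-diagonal operators fail to commute as soon as the damage spreading forwards from one meets the damage spreading backwards from the other. This can happen at any intermediate time, so the front is governed by two non-touching random walks. For the purity we find upper and lower bounds that agree up to a constant factor. They show that entanglement obeys the same rule $q\mapsto q^2$ as the butterfly velocity.

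Two earlier ideas are important for our approach. Iaconis, Lucas and Chen~\cite{ilc2020} and Han and Chen~\cite{han2022,han2023} related the purity of automaton circuits \emph{with phases} to the probability that two species of damage never meet. Bertini \emph{et al.}~\cite{bkkm} identified the three invariant states that dominate the purity at large $q$. Without phases and at finite $q$, all the other configurations contribute as well. Our main task is to control them. We do so with a switching argument for the OTOC and with pointwise inequalities for the purity.

Section~\ref{sec:setting} defines the model and states the results. Section~\ref{sec:gates} collects the properties of random permutation gates that we need. We treat OTOCs in Sec.~\ref{sec:otoc} and entanglement in Sec.~\ref{sec:ent}, and conclude in Sec.~\ref{sec:out}. The random-walk calculations are given in the appendices.

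\section{Setting and Results}
\label{sec:setting}

We place $N$ qudits of dimension $q$ at half-integer positions and apply a brickwork circuit $\mathbb U$ with $T$ layers. Layer $n$ takes the system from time $n-1$ to time $n$. It has a gate at each integer position $x\equiv n-1 \pmod 2$, acting on the sites $x\pm1/2$. The time variable of Ref.~\cite{bkkm} is $t=T/2$, and its unit of length is two sites. We always take the system large enough for its size to be irrelevant by causality.

In an RPC the gates are independent, uniformly random permutations of the $q^2$ two-site basis states. As an auxiliary model we use the random automaton circuit (RAC), in which every non-zero entry of every gate also carries an independent uniform phase. We set
\be
p=\frac{q}{q+1},\qquad \bar p=\frac1{q+1},\qquad v_B=p-\bar p=\frac{q-1}{q+1},\qquad \lambda=4p\bar p=\frac{4q}{(q+1)^2}.
\ee
A \emph{$p$-walk} is a random walk whose steps are $+1$ with probability $p$ and $-1$ with probability $\bar p$. Each step has mean $v_B$ and variance $\lambda$.

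\subsection{Results on operator spreading}

Let $A$ and $B$ be traceless Hermitian one-site operators with $\tr A^2=\tr B^2=q$. We put $A$ on either input of the gate at position $0$ in the first layer, and $B$ on either output of the gate at position $y$ in the last layer. The OTOC is
\be
O(y,T)=\frac{1}{2q^N}\tr\left|[B(T),A]\right|^2,\qquad B(T)=\mathbb U^\dagger B\,\mathbb U .
\ee
The operators enter our results through their diagonal weights $o_A=q^{-1}\sum_aA_{aa}^2$ and $o_B=q^{-1}\sum_bB_{bb}^2$, in the combinations
\be
C_1=o_A(1-o_B)+o_B(1-o_A),\qquad C_2=(1-o_A)(1-o_B).
\ee
Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and define
\be
\Psi(z)=\Phi(z)^2-z\phi(z)\Phi(z)-\phi(z)^2
=\frac12\int_{-\infty}^z\!\int_{-\infty}^z(z_1-z_2)^2\phi(z_1)\phi(z_2)\,dz_1dz_2 .
\label{eq:Psi}
\ee
This is the distribution function of the largest eigenvalue in the $2\times2$ Gaussian unitary ensemble (GUE).

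\begin{theorem}
\label{th:otoc}
For every $q\geq3$ and $T\geq 2$,
\be
\av{O(y,T)}_\rpc=C_1[1-\Phi(z)]+C_2[1-\Psi(z)]+\mathcal O\!\left(\frac{\log^3T}{\sqrt T}\right),\qquad z=\frac{|y|-v_BT}{\sqrt{\lambda T}} .
\label{eq:main}
\ee
The constant in the error term depends only on $q$.
\end{theorem}

If one operator is diagonal, then $C_2=0$ and we recover the result of Ref.~\cite{bkkm}. In general, the OTOC spreads with velocity $v_B$ and saturates to $C_1+C_2=1-o_Ao_B$, as conjectured there. The conjectured profile, however, is $(C_1+C_2)[1-\Phi(z)]$, and this is incorrect whenever neither operator is diagonal. For example, for two purely off-diagonal operators at $|y|=v_BT$, the limit is $3/4+1/(2\pi)$ instead of $1/2$. A shift or a rescaling of $z$ does not remove the discrepancy, because the two tails of $\Psi$ have different Gaussian rates: $1-\Psi(z)\simeq z\phi(z)$ for $z\to+\infty$, while $\Psi\leq\Phi^2$.

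The condition $q\geq3$ is necessary. Every permutation of two bits is affine (cf.~Refs.~\cite{bkkm2,szasz2025}), so for $q=2$ the Pauli matrix $\sigma^x$ evolves into a product of $\sigma^x$'s. The OTOC with $A=B=\sigma^x$ then vanishes identically. Off-diagonal OTOCs therefore detect the special nature of qubit RPCs.

Along the way we solve the model with phases exactly. Let $W$ be the displacement of a $p$-walk after $T-1$ steps, set $G(y)=\Pr(W\geq y)$, and define
\begin{align}
\mathcal D(y)&=\frac{q^2G(y)G(-y)-G(2+y)G(2-y)}{q^2-1},\label{eq:D}\\
\Pi(y)&=\Pr(W<y)^2-\tfrac12\Pr(W=y)\,\E\,(y-2-W)_+ ,\label{eq:Pi}
\end{align}
where $(x)_+=\max(x,0)$. Then, for all $q\geq2$, $y$ and $T$,
\be
\av{O(y,T)}_\rac=C_1\mathcal D(y)+C_2[1-\Pi(y)-\Pi(-y)] .
\label{eq:exact}
\ee

\subsection{Results on entanglement}

We start an open chain from a product of independent, identically distributed one-site states $\sum_a\psi_a|a\rangle$. The moduli $|\psi_a|$ are arbitrary, and may be fixed or random. The phases are uniform, and independent of each other and of the moduli. The relevant parameter is the inverse participation ratio
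\be
\gamma=\E\sum_a|\psi_a|^4\in[1/q,1].
\ee
The Haar-random product states of Ref.~\cite{bkkm} belong to this class and have $\gamma=2/(q+1)<q^{-1/2}$. Let $P(T)$ be the half-chain purity for a cut through a gate of the last layer.

\begin{theorem}
\label{th:purity}
For every $q\geq3$, the purity averaged over gates and initial states satisfies
\be
\av{P(T)}_\rpc\asymp
\begin{cases}
T^{-3/2}\lambda^T, & \gamma<q^{-1/2},\\
T^{-1/2}\lambda^T, & \gamma=q^{-1/2},\\
(p\gamma+\bar p/\gamma)^{2T}, & \gamma>q^{-1/2}.
\end{cases}
\label{eq:purity}
\ee
Here $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $q$ and $\gamma$.
\end{theorem}

For Haar-random product states, the purity speed $v_P=-\lim_{T\to\infty}T^{-1}\log_q\av{P(T)}$ is thus $\log_q[(q+1)^2/4q]$. At large $q$ this reproduces the decay $(4/q)^{2t}$ found in Ref.~\cite{bkkm}. By Jensen's inequality, $-\log\av{P}$ is a lower bound on the averaged second R\'enyi and von Neumann entropies, so both grow linearly whenever $\gamma<1$.

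Equation~\eqref{eq:purity} also relates the quantum and classical settings. Reference~\cite{bkkm} showed that a classical product distribution with one-site purity $\gamma$ develops an annealed mutual information of $-2T\log(p\gamma+\bar p/\gamma)$ per cut. For $\gamma>q^{-1/2}$ this equals $-\log\av{P(T)}_\rpc$ up to a bounded term. The classical rate is largest at $\gamma=q^{-1/2}$ and falls to zero at $\gamma=1/q$. The quantum rate instead stays at the maximal value throughout this range.

Finally, regard $q^{-N/2}\mathbb U$ as a state of inputs and outputs. Let $P_{\mathbb U}(y,T)$ be its purity when the inputs are cut at $0$ and the outputs at $y$. The annealed line tension~\cite{jonay2018,zhou2019} is the limit $\mathcal E(v)$ of $-T^{-1}\log_q\av{P_{\mathbb U}(y,T)}$ as $T\to\infty$ with $y/T\to v$.

\begin{theorem}
\label{th:tension}
For every $q\geq3$ and $|v|\leq v_B$,
\be
\mathcal E_\rpc(v)=\log_q\frac{(q+1)^2}{q}+(1+v)\log_q\frac{1+v}2+(1-v)\log_q\frac{1-v}2 .
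\label{eq:tension}
\ee
For $|v|\geq v_B$ one has $\mathcal E_\rpc(v)=|v|$.
\end{theorem}

Replacing $q$ by $q^2$, also in the base of the logarithms, turns Eq.~\eqref{eq:tension} into the annealed line tension of RUCs~\cite{jonay2018,zhou2019}. A single rule therefore relates the two models on the ballistic scale, and they differ on the diffusive scale of the front (see Table~\ref{tab}).

\begin{table}[h]
\caption{\label{tab}Comparison of RUCs and RPCs with $q\geq3$. The first three rows agree under $q\mapsto q^2$. In the third row, $|v|\leq v_B$ and $\mathsf h(v)$ is the Shannon entropy of the probabilities $(1\pm v)/2$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & RUC & RPC\\ \hline
Butterfly velocity & $(q^2-1)/(q^2+1)$ & $(q-1)/(q+1)$\\
Purity speed (Haar product states) & $\log_q[(q^2+1)/2q]$ & $\log_q[(q+1)^2/4q]$\\
Line tension & $\log_q[(q^2+1)/q]-\mathsf h(v)/\log q$ & $\log_q[(q+1)^2/q]-2\mathsf h(v)/\log q$\\
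OTOC front & $1-\Phi$ & $C_1(1-\Phi)+C_2(1-\Psi)$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Random Permutation Gates}
\label{sec:gates}

A \emph{trajectory} is an assignment of values in $\mathbb Z_q$ to all wires that is consistent with the gates. It is fixed by its configuration at any one time, so there are $q^N$ trajectories. For a uniformly random trajectory, the configuration at any given time is uniform and independent of the gates. A random gate acts on several trajectories by sending equal inputs to equal outputs, and distinct inputs to uniformly random distinct outputs. The same rule holds backwards in time.

\subsection{Two copies: damage clusters}

Given two different trajectories, we call a wire \emph{damaged} if they disagree on it. A gate has a damaged input if and only if it has a damaged output, and we then call the gate damaged. The damaged gates and wires form the \emph{cluster} of the pair. Every damaged gate lies on a directed path in the cluster that spans all layers.

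A given output of a damaged gate is undamaged with probability $(q-1)/(q^2-1)=\bar p$, and in that case the other output is damaged. Hence the rightmost damaged gate performs a $p$-walk, and the leftmost performs its mirror image. This is the analogue of the endpoint walk of RUCs~\cite{nahum2018,keyserlingk2018}. We also need the following consequence of planarity.

\begin{lemma}
\label{lem:planar}
Suppose that, within a set of consecutive layers, two clusters are each connected and share no gate. Then one lies strictly to the left of the other in all these layers.
\end{lemma}

\begin{proof}
Positions within a layer differ by even numbers, and each wire changes the position by $\pm1$. A wire of one cluster therefore cannot join gates on opposite sides of a spanning path of the other. By connectedness, the order of two spanning paths, one from each cluster, does not depend on the choice of either path. Every gate lies on such a path.
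\end{proof}

\subsection{Four copies: local bounds}

Let $\xi=\delta_{a_1a_2}\delta_{a_3a_4}$ and $\eta=\delta_{a_1a_4}\delta_{a_2a_3}$ be functions of the values $a_1,\dots,a_4$ of four copies on one site. Up to normalisation, $\xi$, $\eta$ and $\xi\eta$ are the three states retained at large $q$ in Ref.~\cite{bkkm}. On the two sites of a gate we write $\Xi=\xi\otimes\xi$ and $H=\eta\otimes\eta$. For a function $f$ of the four outputs, $\Q f$ denotes its average as a function of the four inputs. The map $\Q$ preserves pointwise inequalities, and it commutes with multiplication by $\Xi$ and by $H$.

\begin{lemma}
\label{lem:local}
We have
\be
\Q(\xi\otimes1)\leq p\,\Xi+\bar p,\qquad \Q(1\otimes\eta)\leq pH+\bar p .
\label{eq:wall}
\ee
The first relation is an equality where $H=1$, and the second is an equality where $\Xi=1$. Moreover,
\be
\Q(\xi\otimes\eta)=v_B\,\Xi H+\bar p\,(\Xi+H)+\kappa\bar p^{\,2}\chi,\qquad \kappa=\frac{q^2-1}{(q^2-2)(q^2-3)},
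\label{eq:contact}
\ee
where $\chi$ is the indicator that the four inputs are distinct. It obeys $0\leq\chi\leq(1-\Xi)(1-H)$.
\end{lemma}

\begin{proof}
If $\Xi=1$, both sides of the first relation equal one. Otherwise, one of the pairs of copies $(1,2)$ and $(3,4)$ has distinct inputs, and its left outputs agree with probability $\bar p$. If $H=1$ the two pairs coincide, which gives equality. The second relation is analogous.

For Eq.~\eqref{eq:contact}, the same reasoning gives $1$ if $\Xi=H=1$, and $\bar p$ if exactly one of $\Xi$ and $H$ equals one. Now let $\Xi=H=0$. Outputs with $\xi\otimes\eta=1$ have the form $(a,b),(a,b'),(a',b'),(a',b)$, and in this case $a\neq a'$ and $b\neq b'$. They are then all distinct, which requires $\chi=1$. Their total probability is $q^2(q-1)^2/[q^2(q^2-1)(q^2-2)(q^2-3)]=\kappa\bar p^{\,2}$.
\end{proof}

Note that $\kappa\leq4/21$ for $q\geq3$, whereas $\kappa=3/2$ for $q=2$. Our entanglement results rest on the inequality $\kappa<1$.

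\section{Out-of-time-order Correlators}
\label{sec:otoc}

In this section we prove Eq.~\eqref{eq:exact} and Theorem~\ref{th:otoc}. For $|y|\geq T$ the OTOC vanishes by causality, and so does the right-hand side of Eq.~\eqref{eq:exact}. By reflection symmetry we may then assume $0\leq y<T$, and we may work on a ring of $N=8T$ sites. Constants depend only on $q$, and all estimates are for large $T$.

\subsection{Reduction to a counting problem}

We label basis states by their trajectories. Let $a(s)$ be the value of $s$ on the wire where $A$ acts, and $b(s)$ its value on the wire where $B$ acts. We write $s\sim s'$ if the two trajectories differ at time $0$ exactly on the first of these wires. We write $s\approx s'$ if they differ at time $T$ exactly on the second. The cluster of a pair $s\sim s'$ grows forwards from a single gate, and that of a pair $s\approx s'$ grows backwards from a single gate. Both are connected.

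Fix $\ell=\lceil12\log T/\log(1/\lambda)\rceil$. We call a trajectory $s$ \emph{regular} if it has the following properties.
\begin{enumerate}
\item[(R1)] For every $s'\neq s$, any two layers in which the pair $(s,s')$ has exactly one damaged gate are fewer than $\ell$ layers apart.
\item[(R2)] If $s'\sim s$ or $s'\approx s$, the cluster of $(s,s')$ is connected within any $\ell+1$ consecutive layers.
\item[(R3)] If $s'\sim s\approx s''$, there is no layer in which the cluster of $(s,s'')$ lies strictly to the left of the cluster of $(s,s')$.
\end{enumerate}

\begin{lemma}
\label{lem:regular}
The expected fraction of irregular trajectories is $\mathcal O(T^{-3})$.
\end{lemma}

The proof uses only two-copy estimates and is given in App.~\ref{app:regular}. By (R1), a regular trajectory $s$ has no \emph{double link}, meaning no $s'$ with both $s\sim s'$ and $s\approx s'$.

We split the operators into diagonal and off-diagonal parts, $A=A_{\rm d}+A_{\rm o}$ and $B(T)=B_{\rm d}+B_{\rm o}$. The non-zero entries of the off-diagonal parts are
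\be
\langle s|A_{\rm o}|s'\rangle=A_{a(s)a(s')}\quad(s\sim s'),\qquad
\langle s|B_{\rm o}|s'\rangle=B_{b(s)b(s')}e^{i[\theta(s')-\theta(s)]}\quad(s\approx s').
\ee
Here $\theta(s)$ is the phase accumulated by $s$, which is zero in an RPC. The commutator is
\be
[B(T),A]=[B_{\rm d},A_{\rm o}]+[B_{\rm o},A_{\rm d}]+[B_{\rm o},A_{\rm o}] .
\label{eq:split}
\ee
The cross terms in its squared norm are sums over cycles of two or three distinct trajectories that use both kinds of link. Each of $\sim$ and $\approx$ is transitive on distinct trajectories, so every such cycle contains a double link. In an RPC the cross terms are therefore $\mathcal O(T^{-3})$ on average. In an RAC each carries a phase $e^{i[\theta(s')-\theta(s)]}$ with $s\neq s'$, and averages to zero.

The gate ensemble is invariant under relabelling the values on any one wire, and this operation does not change the clusters. Given the clusters, the two values on a damaged wire are thus a uniformly random distinct pair. The first term of Eq.~\eqref{eq:split} then contributes
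\be
\frac1{2q^N}\E\sum_{s\sim s'}|A_{a(s)a(s')}|^2\left[B_{b(s)b(s)}-B_{b(s')b(s')}\right]^2=(1-o_A)\,o_B\,\frac{q}{q-1}\Pr[b(s)\neq b(s')].
\ee
The last probability, taken over a random pair $s\sim s'$, is the decorrelator computed in Ref.~\cite{bkkm}. In App.~\ref{app:walks} we rederive it in the form $(1-1/q)\mathcal D(y)$. The second term of Eq.~\eqref{eq:split} follows by rotating the circuit by $180^\circ$, so the two together give $C_1\mathcal D(y)$.

The third term contributes $q^{-N}\tr[A_{\rm o}^2B_{\rm o}^2]-F$, where $F=q^{-N}\tr[(A_{\rm o}B_{\rm o})^2]$. In the first trace, off-diagonal entries of $A_{\rm o}^2$ require a double link and are handled as above. The diagonal entries give $C_2$ on average, because $a(s)$ and $b(s)$ are independent and uniform. We conclude that
\be
\av{O(y,T)}=C_1\mathcal D(y)+C_2-\av F,
\label{eq:reduction}
\ee
exactly for an RAC and up to $\mathcal O(T^{-3})$ for an RPC.

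We call a cycle $s_1\sim s_2\approx s_3\sim s_4\approx s_1$ a \emph{rectangle}. With $a_j=a(s_j)$, $b_j=b(s_j)$ and $\theta_j=\theta(s_j)$,
\be
F=q^{-N}\sum_{\rm rectangles}A_{a_1a_2}B_{b_2b_3}A_{a_3a_4}B_{b_4b_1}\,e^{i(\theta_1-\theta_2+\theta_3-\theta_4)} .
\label{eq:F}
\ee
A rectangle is \emph{free} if $\Xi=1$ or $H=1$ at every gate. In an RAC, the phase factor averages to one for free rectangles and to zero for all others. In an RPC every rectangle contributes.

\subsection{Free rectangles}

We call a triple $s_2\sim s_1\approx s_4$ a \emph{corner}. There are $(q-1)^2q^N$ corners. Each has a forward cluster, that of $(s_1,s_2)$, and a backward cluster, that of $(s_1,s_4)$.

In a free rectangle these two clusters share no gate. Conversely, a corner whose clusters share no gate has exactly one free completion. It is obtained by setting $s_3=s_2$ on the wires of the forward cluster and $s_3=s_4$ on all other wires. This is a trajectory, because it agrees with $s_2$ on all wires of each gate in the forward cluster, and with $s_4$ on all wires of every other gate. The weight of the completed rectangle in Eq.~\eqref{eq:F} is $|A_{a_1a_2}|^2|B_{b_1b_4}|^2$.

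Let $R_n$ be the position of the rightmost gate of the forward cluster in layer $n$, and $L_n$ that of the leftmost gate of the backward cluster. The \emph{overlap} of the corner is $M=\#\{n:R_n\geq L_n\}$.

\begin{lemma}
\label{lem:overlap}
For a uniformly random corner in a random circuit, $\Pr(M=0)=\Pi(y)$. Moreover, $\Pr(1\leq M\leq m)=\mathcal O(m/\sqrt T)$ uniformly in $m\geq1$.
\end{lemma}

\begin{proof}
Condition on all wire values of $s_1$ and $s_2$. This fixes $R$. The gates remain independent, and each is uniform subject to one or two known input--output pairs. Now generate $s_4$ backwards from time $T$. If $L_n>R_n$, only one pair is known at the gate $L_n$. In that case $L_{n-1}=L_n-1$ with probability $p$, and $L_{n-1}=L_n+1$ otherwise.

Define a path $\tilde L$ with $\tilde L_T=y$ as follows. It copies the step of $L$ whenever $L_n>R_n$, and otherwise takes a fresh independent step with the same probabilities. Then $\tilde L$ is a mirrored $p$-walk running backwards, it is independent of $R$, and $|L_n-\tilde L_n|\leq2M$. Put $X=\max_n(R_n-\tilde L_n)$. In App.~\ref{app:walks} we show that, for every integer $j$,
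\be
\Pr(X<2j)=\Pi(y+2j)=\Psi\!\left(\frac{y+2j-v_BT}{\sqrt{\lambda T}}\right)+\mathcal O(T^{-1/2}).
\label{eq:X}
\ee
The paths $L$ and $\tilde L$ agree up to their first contact with $R$. Hence $M=0$ if and only if $X<0$, which proves the first claim.

The second claim is trivial for $m\geq T$. If $1\leq M\leq m<T$, then $0\leq\max_n(R_n-L_n)\leq2m$, because $R_n-L_n$ changes by at most two per layer. Thus $-2m\leq X\leq4m$. The claim follows from Eq.~\eqref{eq:X}, since $\Psi'$ is bounded.
\end{proof}

By Lemma~\ref{lem:planar}, the two clusters share no gate exactly when one lies to the left of the other at all times. The two orders have probabilities $\Pi(y)$ and, by reflection, $\Pi(-y)$. Using relabelling invariance once more, we find that the free rectangles contribute
\be
C_2[\Pi(y)+\Pi(-y)]
\label{eq:free}
\ee
to $\av F$. Together with Eq.~\eqref{eq:reduction}, this proves Eq.~\eqref{eq:exact}.

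The variable $X$ is a two-line last-passage time. Its convergence to a GUE eigenvalue is an instance of the correspondence found by Baryshnikov~\cite{baryshnikov} and by Gravner, Tracy and Widom~\cite{gtw}.

\subsection{The remaining rectangles}

It remains to show that for $q\geq3$ the other rectangles are rare:
\be
q^{-N}\,\E\,\#\{\text{non-free rectangles}\}=\mathcal O(T^{-1/2}\log^3T).
\label{eq:rare}
\ee
We say that $s_j$ is \emph{alone} at a gate if its input there differs from those of the other three trajectories. Let $K_j$ be the number of such gates, and let $M_j$ be the overlap of the corner obtained by deleting $s_j$. We first show that a large overlap forces many gates at which some trajectory is alone. We then show that a rectangle with many such gates is unlikely to close.

\begin{lemma}
\label{lem:alone}
In a non-free rectangle of regular trajectories, every $j$ satisfies
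\be
1\leq M_j\leq(2\ell+1)(K_1+K_2+K_3+K_4).
\ee
\end{lemma}

\begin{proof}
The relabellings $(12)(34)$, $(13)(24)$ and $(14)(23)$ preserve the set of non-free rectangles, so we may take $j=3$. If $M_3=0$, the corner has a free completion $s_3'\neq s_3$. Then $s_3\sim s_3'$ and $s_3\approx s_3'$, which contradicts (R1).

Now take a layer with $R_n\geq L_n$, and a slab of $\ell+1$ consecutive layers containing it. By (R2), (R3) and Lemma~\ref{lem:planar}, the two clusters share a gate in the slab. We claim that $s_1$, $s_2$ and $s_4$ have three distinct inputs at some gate of the slab.

Suppose they do not. Then $s_2$ and $s_4$ have equal inputs, and hence equal outputs, at every shared gate. The two clusters have the same damaged wires at such a gate, so its neighbours in either cluster are shared too. By (R2), all gates of both clusters in the slab are shared. Hence $s_2=s_4$ in the slab, and therefore at all times. This gives $s_1$ a double link, which is a contradiction.

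If four inputs take at least three values, one of them occurs only once. Thus each layer counted by $M_3$ lies within distance $\ell$ of a gate at which some trajectory is alone.
\end{proof}

The next lemma uses a switching argument, of the kind familiar from the study of random regular graphs~\cite{mckay}. It is the only step in this section that needs $q\geq3$.

\begin{lemma}
\label{lem:switch}
Let $q\geq3$, and let $w$ be a function with values in $[0,1]$. Then
\be
q^{-N}\,\E\sum_{\rm rectangles}K_3\,w(M_3)\leq q^4\ell\;\E\,w(M)+\mathcal O(T^{-2}),
\ee
where $M$ is the overlap of a uniformly random corner.
\end{lemma}

\begin{proof}
Take a circuit, a rectangle in it, and a gate $g$ in layer $n$ at which $s_3$ is alone. Let $e$ be the output of $s_3$ at $g$. Since $q^2>4$, there is an output $e'$ used by none of the four trajectories, and we choose the first in some fixed order. Modify $g$ by exchanging the outputs $e$ and $e'$.

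The trajectories $s_1$, $s_2$ and $s_4$ are unchanged, and so is $M_3$. In the new circuit, let $u$ be the trajectory with the initial configuration of $s_3$, and $u'$ the one with its final configuration. We obtain an open chain
\be
u\sim s_4\approx s_1\sim s_2\approx u' .
\label{eq:chain}
\ee
In layer $n$, the only damaged gate of $(u,u')$ is $g$, where their outputs are $e'$ and $e$.

The new circuit, the chain and the number $n$ determine the original data: one finds the unique damaged gate in layer $n$ and exchanges the outputs of $u$ and $u'$ there. The map is therefore injective. Since all circuits are equally likely,
\be
\E\sum_{\rm rectangles}K_3\,w(M_3)\leq\E\sum_{\rm chains}J(u,u')\,w(M),
\ee
where $J(u,u')$ counts the layers in which the pair has exactly one damaged gate.

If $u$ is regular, then $J\leq\ell$ by (R1). Each corner extends to $(q-1)^2$ chains, so these chains contribute at most $(q-1)^4q^N\ell\,\E w(M)$. If $u$ is irregular, we use $J\leq T$. Each $u$ starts $(q-1)^4$ chains, so by Lemma~\ref{lem:regular} these contribute $q^N\mathcal O(T^{-2})$.
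\end{proof}

We now choose $w(0)=0$ and $w(M)=1/M$ for $M\geq1$. Summing Lemma~\ref{lem:overlap} over the ranges $2^i\leq M<2^{i+1}$ with $2^i\leq T$ gives
\be
\E\,w(M)=\mathcal O(T^{-1/2}\log T).
\ee
Applying Lemma~\ref{lem:alone} to an index $j$ that maximises $K_j$, we see that every non-free rectangle of regular trajectories obeys
\be
1\leq4(2\ell+1)\sum_{j=1}^4K_j\,w(M_j).
\ee
We sum this inequality over rectangles. By symmetry, Lemma~\ref{lem:switch} bounds each of the four terms, and the result is $q^N\mathcal O(\ell^2T^{-1/2}\log T)$. Rectangles containing an irregular trajectory add only $q^N\mathcal O(T^{-3})$, because each trajectory belongs to at most $4(q-1)^3$ rectangles. This proves Eq.~\eqref{eq:rare}.

Each weight in Eq.~\eqref{eq:F} has modulus at most $q^2$. Hence $\av O_\rpc$ equals the right-hand side of Eq.~\eqref{eq:exact} up to $\mathcal O(T^{-1/2}\log^3T)$. Theorem~\ref{th:otoc} follows from the asymptotic forms of $\mathcal D$ and $\Pi$ in App.~\ref{app:walks}.

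\section{Entanglement Growth}
\label{sec:ent}

The purity is exponentially small, so an additive error estimate like Eq.~\eqref{eq:rare} is of no use for it. Instead, we bound it on both sides by solvable problems involving two domain walls.

\subsection{Two-wall bounds}

Define the four-copy functions
\be
f_{x_1,x_2}=\prod_{j<x_1}\xi_j\prod_{j>x_2}\eta_j .
\ee
The sites between the walls carry $\xi\eta$ if $x_1>x_2$, and carry $1$ if $x_1<x_2$. Expanding the purity for a cut at $y$ in the computational basis gives
\be
\av{P(T)}_\rpc=\mu(\Q_1\cdots\Q_Tf_{y,y}).
\ee
Here $\Q_n$ applies $\Q$ to every gate of layer $n$. The functional $\mu$ sums over the four initial configurations, with weight $\E[\psi_{a_1}\psi^*_{a_2}\psi_{a_3}\psi^*_{a_4}]$ on each site. Because the initial phases are uniform, this weight is non-negative, and it vanishes unless $\xi+\eta-\xi\eta=1$. On one site we thus have $\mu(\xi)=\mu(\eta)=1$, $\mu(\xi\eta)=\gamma$ and $\mu(1)=2-\gamma$, so that
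\be
\mu(f_{x_1,x_2})=\gamma^{(x_1-x_2)_+}(2-\gamma)^{(x_2-x_1)_+}.
\label{eq:bottom}
\ee

For $\epsilon\in\{0,\kappa\}$ we define a Markov chain on the wall positions. When $x_1\neq x_2$ the walls move independently, $x_1$ as a $p$-walk and $x_2$ as its mirror image. When $x_1=x_2=x$ the transitions are
\be
(x,x)\to
\begin{cases}
(x+1,x-1) & \text{with probability } v_B+\epsilon\bar p^{\,2},\\
(x+1,x+1)\text{ or }(x-1,x-1) & \text{with probability } \bar p-\epsilon\bar p^{\,2}\text{ each},\\
(x-1,x+1) & \text{with probability } \epsilon\bar p^{\,2}.
\end{cases}
\label{eq:chainrule}
\ee
Independent steps would correspond to $\epsilon=1$. Let $Z_\epsilon(T)$ be the expectation of $\mu(f_{x_1,x_2})$ after $T$ steps from $(y,y)$.

\begin{lemma}
\label{lem:sandwich}
For any functional $\mu$ with non-negative weights,
\be
Z_0(T)\leq\mu(\Q_1\cdots\Q_Tf_{y,y})\leq Z_\kappa(T).
\label{eq:sandwich}
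\ee
\end{lemma}

\begin{proof}
At each step the walls sit on gates of the next layer to be applied. All other gates carry $1$, $\Xi$, $H$ or $\Xi H$, which are invariant. For separated walls we use Eq.~\eqref{eq:wall}. For coinciding walls we use Eq.~\eqref{eq:contact} with $\chi\leq(1-\Xi)(1-H)$. All factors are non-negative, so $\Q_nf_{x_1,x_2}$ is at most the average of $f$ over one step of the chain with $\epsilon=\kappa$. Since the averaged layers and $\mu$ preserve inequalities, iteration gives the upper bound.

The chain with $\epsilon=0$ stays in the region $x_1\geq x_2$. If $x_1>x_2$, the gate at $x_1$ carries a factor $H$ and the gate at $x_2$ carries a factor $\Xi$, so both relations in Eq.~\eqref{eq:wall} are equalities. If $x_1=x_2$, we use $\chi\geq0$. Iteration gives the lower bound.
\end{proof}

In an RAC, the phase average multiplies each gate by $\Xi+H-\Xi H$. This removes the term $\chi$, so the lower bound is the exact averaged purity of that model for every $q\geq2$.

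\subsection{Quench from a product state}

The weight~\eqref{eq:bottom} depends only on $d=(x_1-x_2)/2$. We write the transition probabilities of $d$ as $\lambda q^{d'-d}S(d,d')$. For $d\neq0$, the matrix $S$ gives the weights $1/4$, $1/2$ and $1/4$ to the steps $+1$, $0$ and $-1$. At $d=0$ these weights are replaced by
\be
c_+=\frac{q^2-1+\epsilon}{4q^2},\qquad c_0=\frac{q+1-\epsilon}{2q},\qquad c_-=\frac\epsilon4 .
\ee
Their sum is $1-\delta$, where
\be
\delta=\frac{1-\epsilon}{4}\left(1-\frac1q\right)^2 .
\ee
For $q\geq3$ we have $\delta>0$ in both bounds. The walls therefore repel and do not form a bound state. With $\alpha=q\gamma^2$ and $\beta=(2-\gamma)^2/q$ we obtain
\be
Z_\epsilon(T)=\lambda^T\Big[\sum_{d\geq0}S^T(0,d)\,\alpha^d+\sum_{d<0}S^T(0,d)\,\beta^{-d}\Big].
\label{eq:Z}
\ee
Here $\beta\leq(2-1/q)^2/q<1$ for all $q\geq3$.

We evaluate Eq.~\eqref{eq:Z} in App.~\ref{app:gf}. For both values of $\epsilon$, it is asymptotic to a positive constant times the right-hand side of Eq.~\eqref{eq:purity}. The three cases correspond to $\alpha<1$, $\alpha=1$ and $\alpha>1$. Together with Lemma~\ref{lem:sandwich}, this proves Theorem~\ref{th:purity}.

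For Haar-random product states we have $\alpha=\beta=\lambda$, and the result is
\be
Z_\epsilon(T)\simeq\frac{g_\epsilon}{\sqrt\pi}\frac{\lambda^T}{T^{3/2}},\qquad
g_\epsilon=\frac{c}{\delta^2}\left(1+\frac{4c\lambda}{1-\lambda}\right)+\frac{4c\lambda}{\delta(1-\lambda)^2},\qquad c=c_++c_- .
\label{eq:amp}
\ee
At large $q$ the amplitudes of the two bounds satisfy $g_\kappa/g_0=1+\mathcal O(q^{-2})$. Both tend to $4$, in agreement with the leading-order expression $q^{-T}\big[\binom{2T}{T}-\binom{2T}{T-2}\big]$ of Ref.~\cite{bkkm}.

\subsection{Line tension}

For the purity of $\mathbb U$, the one-site weight in $\mu$ is $\xi/q^2$ to the left of the origin and $\eta/q^2$ to its right. Lemma~\ref{lem:sandwich} applies with
\be
\mu(f_{x_1,x_2})=q^{-(x_1)_+-(-x_2)_+}.
\ee
By reflection symmetry we take $v\geq0$. For $0\leq h\leq1/2$ we have
\be
\mu(f_{x_1,x_2})\leq V(x_1,x_2)\equiv q^{-(\frac12+h)x_1+(\frac12-h)x_2}.
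\ee
When the walls are separated, one step multiplies $V$ on average by $p\bar p\,(q^h+q^{-h})^2$. When they coincide, Eq.~\eqref{eq:chainrule} with $\epsilon=\kappa$ reduces this factor by
\be
(1-\kappa)\,\bar p^{\,2}\left(q+q^{-1}-q^{2h}-q^{-2h}\right)\geq0 .
\ee
It follows that
\be
\av{P_{\mathbb U}(y,T)}_\rpc\leq q^{-2hy}\left[p\bar p\,(q^h+q^{-h})^2\right]^T .
\ee
For $v\leq v_B$ we may choose $\tanh(h\log q)=v$, which gives the rate in Eq.~\eqref{eq:tension}. For $v\geq v_B$ we choose $h=1/2$, which gives $q^{-y}$.

For the lower bound we keep only some paths of the chain with $\epsilon=0$. The walls separate in the first step, which has probability $v_B$. In the remaining $m=T-1$ steps each wall moves left exactly $k$ times, and the two never meet. Every such pair of paths has probability $(p\bar p)^m$. Exchanging the paths at their first meeting shows that the number of pairs is
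\be
\binom mk^2-\binom m{k-1}\binom m{k+1}\geq\frac1{m+1}\binom mk^2 .
\ee
Take $k=\lfloor m(1+v')/2\rfloor$ with $v'=\min(v,v_B)$. Both walls then end at $(v-v')T+o(T)$, where $\mu(f)=q^{-(v-v')T+o(T)}$. By Stirling's formula, the resulting rate is $v-v'$ plus the right-hand side of Eq.~\eqref{eq:tension} evaluated at $v'$. That expression equals $v_B$ at $v'=v_B$, so the two bounds have the same rate for every $v$. This proves Theorem~\ref{th:tension}.

\section{Discussion and Outlook}
\label{sec:out}

We have determined the long-time OTOC of arbitrary one-site operators, the purity decay, and the annealed line tension of random permutation circuits for every $q\geq3$. On the ballistic scale, the correspondence with random unitary circuits is closer than the large-$q$ analysis suggested, since the single replacement $q\mapsto q^2$ covers operator spreading and entanglement alike. On the scale $\sqrt T$ the two models differ. Where the unitary problem has one random walk, the permutation problem has two that avoid each other. This produces the GUE front, the factor $T^{-3/2}$ in the purity, and the transition at $\gamma=q^{-1/2}$. For $q\geq3$, none of these features changes if random phases are added to the gates.

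Several questions remain open. Our entanglement results concern annealed averages, and give only lower bounds on typical entropies. The amplitude of the purity is bounded on both sides but is not determined. For qubits without phases $\kappa>1$, and our argument does not give the purity decay rate for Haar-random product states. Initial states with fixed phases also need a separate treatment, because their overlap with the uniform superposition can limit the entanglement~\cite{szasz2025}. Finally, it would be interesting to know whether correlators of more operators lead to larger GUE matrices, and whether inequalities like those of Lemma~\ref{lem:local} can establish the linear growth of local operator entanglement~\cite{bkkm2} at finite $q$.

\appendix

\section{Random-walk formulae}
\label{app:walks}

\subsection{Decorrelator}

We follow the domain-wall method of Ref.~\cite{nahum2018}. Let $\iota$ be the indicator that two copies agree on a site. An averaged gate leaves $\iota\otimes\iota$ invariant, and maps both $\iota\otimes1$ and $1\otimes\iota$ to $p\,\iota\otimes\iota+\bar p$.

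Start with $\iota$ on the wire where $B$ acts. With probability $\bar p$ the last layer turns it into the constant $1$. With probability $p$ it becomes a product of $\iota$'s on the interval with endpoints $y\pm1$. In each of the other $T-1$ layers, each endpoint independently moves outwards with probability $p$ and inwards otherwise. If the endpoints meet, the function becomes $1$. On a pair $s\sim s'$, the final function vanishes exactly when the interval contains the origin. Hence $\Pr[b(s)\neq b(s')]$ is $p$ times the probability that the endpoints never meet and finish on opposite sides of $0$.

If meetings are ignored, the left endpoint finishes below $0$ and the right one above $0$ with probability $G(y)G(-y)$. A pair of paths with displacements $\Delta_{\rm l}$ and $\Delta_{\rm r}$ has weight $(p\bar p)^{T-1}q^{(\Delta_{\rm r}-\Delta_{\rm l})/2}$. Exchanging the segments before the first meeting maps the meeting pairs bijectively onto all pairs with exchanged starting points, and multiplies the weight by $q^2$. The meeting pairs therefore have total weight $q^{-2}G(2+y)G(2-y)$. Subtracting it gives $\Pr[b(s)\neq b(s')]=(1-1/q)\mathcal D(y)$.

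\subsection{Non-touching probability}

Let $\omega(x)=\Pr(W=x)$. Read forwards in time, both $R$ and $\tilde L$ have weight $p$ for a right step and $\bar p$ for a left step. If $X<0$, then $R$ runs from $0$ to $y-2i$ and $\tilde L$ runs from $2j$ to $y$, for some $i,j\geq1$. Exchanging the paths after their first meeting, as in the Lindstr\"om--Gessel--Viennot lemma~\cite{gv}, gives
\be
\Pr(X<0)=\sum_{i,j\geq1}\left[\omega(y-2i)\omega(y-2j)-\omega(y)\omega(y-2i-2j)\right]=\Pi(y).
\ee
In the last step we used that there are $k-1$ pairs with $i+j=k$. The formula holds for every $y\equiv T-1\pmod2$, so translating $\tilde L$ gives the first equality in Eq.~\eqref{eq:X}.

\subsection{Asymptotic forms}

Put $\sigma^2=\lambda(T-1)$ and $\hat z=(y-v_B(T-1))/\sigma$. For sums of independent two-valued steps, the non-uniform Berry--Esseen and local limit theorems~\cite{petrov} state that
\be
\Pr(W<y)=\Phi(\hat z)+\mathcal O\!\left(\frac{1}{\sigma(1+|\hat z|)^{3}}\right),\qquad
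\frac\sigma2\,\omega(y)=\phi(\hat z)+\mathcal O\!\left(\frac1{\sigma(1+|\hat z|)^{3}}\right).
\ee
The first holds for all real $y$, and the second for $y\equiv T-1\pmod 2$. Integrating the first gives
\be
\E(y-2-W)_+=\sigma[\hat z\Phi(\hat z)+\phi(\hat z)]+\mathcal O(1).
\ee
Substitution in Eq.~\eqref{eq:Pi} yields $\Pi(y)=\Psi(\hat z)+\mathcal O(T^{-1/2})$, uniformly in $y$.

For $y\geq0$, the quantities $\Pi(-y)$, $1-G(-y)$ and $1-G(2-y)$ are exponentially small in $T$. Equation~\eqref{eq:D} then gives $\mathcal D(y)=1-\Phi(\hat z)+\mathcal O(T^{-1/2})$. Replacing $T-1$ by $T$ in $\hat z$ changes $\Phi$ and $\Psi$ by $\mathcal O(T^{-1/2})$.

\section{Proof of Lemma~\ref{lem:regular}}
\label{app:regular}

We bound the probability that a uniformly random trajectory $s$ violates each condition.

\emph{Condition (R1).} Suppose that $(s,s')$ has a single damaged gate in each of the layers $n$ and $n+k$, with $k\geq\ell$. Then $s'$ is obtained from $s$ by changing the input of one gate in layer $n$. There are at most $4q^2T^3$ choices of the gate, the change and $k$. For each choice, the right and left edges of the cluster must coincide after $k$ steps. This requires one of them to have a non-positive outward displacement. By Markov's inequality applied to $q^{-\Delta/2}$, the displacement $\Delta$ of a $p$-walk satisfies
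\be
\Pr(\Delta\leq0)\leq(pq^{-1/2}+\bar pq^{1/2})^k=\lambda^{k/2}\leq T^{-6}.
\ee
The total probability is $\mathcal O(T^{-3})$.

\emph{Condition (R2).} By time reversal it suffices to treat each of the $q-1$ forward clusters. Call a gate a \emph{branching} if both its outputs are damaged. We attach two paths to it. The first leaves through the left output and afterwards always takes the rightmost damaged output. The second leaves through the right output and afterwards always takes the leftmost damaged output.

Until they meet, the two paths are an independent $p$-walk and mirrored $p$-walk. If $2d$ is their distance, each step multiplies $q^d$ on average by $p^2/q+2p\bar p+\bar p^2q=\lambda$. In the layer after the branching $d=1$. The probability that they have not met $\ell$ layers after the branching is thus at most $\lambda^{\ell-1}$. By a union bound over gates, no branching has this property, except with probability $\mathcal O(T^2\lambda^\ell)$.

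We next claim that any two consecutive damaged gates in a layer lie on the two paths of some earlier branching, before those paths meet. Consider the rightmost damaged input of the left gate and the leftmost damaged input of the right gate. No damaged wire lies between them. Either they leave the same gate, which is then a branching, or they are the rightmost and leftmost damaged outputs of two consecutive damaged gates in the previous layer. The claim follows by induction, because the first layer has only one damaged gate.

Consecutive damaged gates in the first layer of a slab of $\ell+1$ layers are therefore joined within the slab. Every other damaged gate of the slab is joined to its first layer through damaged inputs. This gives (R2).

\emph{Condition (R3).} In layer $n$, the left edge of the forward cluster is at $-\Delta$ and the right edge of the backward cluster is at $y+\Delta'$. Here $\Delta$ and $\Delta'$ are displacements of $p$-walks with $n-1$ and $T-n$ steps, and they need not be independent. Since $y\geq0$, a violation implies $\Delta+\Delta'<0$. One of the two is then below its mean by more than $v_B(T-1)/2$. By Hoeffding's inequality this has probability at most $2e^{-v_B^2(T-1)/8}$. A union bound over the $T$ layers and the $(q-1)^2$ corners completes the proof. \qed

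\section{Solution of the two-wall problem}
\label{app:gf}

Consider the walk with step weights $1/4$, $1/2$ and $1/4$. The generating function $r(\zeta)$ for its first passage from $1$ to $0$ obeys $r=\zeta(1+r)^2/4$, so
\be
r(\zeta)=\frac{1-\sqrt{1-\zeta}}{1+\sqrt{1-\zeta}} .
\ee
We split each path in Eq.~\eqref{eq:Z} at its last visit to $0$. The part before that visit is a sequence of returns, each with generating function $\zeta[c_0+(c_++c_-)r]$. The part after it ends at some $d$. By time reversal, its generating function is $4c_+r^d$ for $d>0$ and $4c_-r^{-d}$ for $d<0$. Therefore
\be
\sum_{T\geq0}\frac{Z_\epsilon(T)}{\lambda^T}\zeta^T=\frac{1}{1-\zeta[c_0+(c_++c_-)r]}\left(1+\frac{4c_+\alpha r}{1-\alpha r}+\frac{4c_-\beta r}{1-\beta r}\right).
\label{eq:gf}
\ee
The function $r$ is analytic off the cut $[1,\infty)$ and satisfies $|r|\leq1$. The first denominator thus has no zero for $|\zeta|<1/(1-\delta)$, and $1-\beta r$ never vanishes.

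We use the transfer theorem of Ref.~\cite{flajolet}. It applies to a function that is analytic in a disc of radius larger than one, cut along $[1,\infty)$. If its leading singular term at $\zeta=1$ is $(1-\zeta)^{-\nu}$ with $\nu\neq0,-1,-2,\dots$, then its coefficients are asymptotic to $T^{\nu-1}/\Gamma(\nu)$. Near $\zeta=1$ we have $r=1-2\sqrt{1-\zeta}+\mathcal O(1-\zeta)$.

For $\alpha<1$, the leading singular term of Eq.~\eqref{eq:gf} is $-2g_\epsilon\sqrt{1-\zeta}$. Here $g_\epsilon>0$ is the partial derivative of the right-hand side with respect to $r$ at $r=\zeta=1$. This gives $Z_\epsilon(T)\simeq g_\epsilon\pi^{-1/2}T^{-3/2}\lambda^T$, and Eq.~\eqref{eq:amp} is the case $\alpha=\beta=\lambda$.

For $\alpha=1$, the leading singular term is $2c_+/(\delta\sqrt{1-\zeta})$. This gives $Z_\epsilon(T)\simeq2c_+\delta^{-1}(\pi T)^{-1/2}\lambda^T$.

For $\alpha>1$, the only singularity inside the unit disc is a simple pole at $r=1/\alpha$, that is, at $\zeta=4\alpha/(1+\alpha)^2$. Hence $Z_\epsilon(T)$ is asymptotic to a positive constant times
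\be
\left[\lambda\frac{(1+\alpha)^2}{4\alpha}\right]^T=\left(p\gamma+\frac{\bar p}{\gamma}\right)^{2T}.
\ee

\end{document}
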